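\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Aff}{{\mathbf A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\BOX}{{\operatorname{Box}}}
\newcommand{\Bmin}{B_{\min}}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Squarefree values in arbitrary boxes]{Squarefree values of multivariable polynomials in arbitrary boxes}
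\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f \in \Z[x_1,\dots,x_n]$ have no repeated factor. Poonen deduced from the $abc$ conjecture that $f$ takes squarefree values with the expected frequency in boxes having one side much longer than the others. We remove the restriction on the shape of the box, assuming the $abc$ conjecture for number fields of bounded degree. For diagonal and multilinear polynomials the ordinary $abc$ conjecture suffices. Assuming Vojta's conjecture, we prove an essentially optimal tail estimate, and an asymptotic formula with relative error $O(H^\epsilon B^{-1/2+\epsilon})$, where $B$ is the shortest side and $H$ bounds the coefficients of $f$. Both hypotheses are contained in a theorem announced in December 2026.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Let $f \in \Z[x_1,\dots,x_n]$ be a polynomial with no repeated factor. For a prime $p$, let $\rho_f(p)$ be the proportion of $a \in (\Z/p^2)^n$ at which $f$ vanishes. Any finitely many of the conditions $p^2 \nmid f(a)$ are independent, so one predicts that $f(a)$ is squarefree with probability
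$$\sigma(f) := \prod_p \bigl(1-\rho_f(p)\bigr).$$
The obstacle to a proof comes from the primes $p$ that are large compared with the region in which $a$ lies.

For $n=1$ the prediction is a theorem when $\deg f \le 3$ \cite{hooley}, and a recent preprint treats quartics \cite{openaiquartic}. For $n>1$ it is known for binary forms of small degree \cite{greaves}, for certain invariants of group representations \cite{bhargava}, for polynomials in very many variables \cite{destagnolsofos}, and in some other cases; see \cite{kowalskivaughan,lapkovaxiao}. The results that apply to every $f$ are conditional. Granville \cite{granville} derived the case of one variable, and that of binary forms, from the $abc$ conjecture. Murty and Pasten \cite{murtypasten}, using the $abc$ conjecture over number fields, saved a power of a logarithm in the error term for one variable.

Poonen \cite[Theorem~3.2]{poonen} extended Granville's theorem to all $n$, but for a weakened notion of density. One side of the box tends to infinity while the others are held fixed, so nothing is asserted about cubes, for example. As he points out in \cite[\S6]{poonen}, the natural density calls for a one-variable estimate that is uniform in the polynomial, whereas the Belyi map in Granville's argument changes uncontrollably with the polynomial.

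In this paper we prove two such uniform estimates, and use them to treat boxes whose sides tend to infinity in any manner. The first assumes the $abc$ conjecture for number fields of bounded degree. We keep one Belyi map fixed and evaluate it at a rational multiple of a root of the varying polynomial. This gives the density $\sigma(f)$ in the strong sense that Poonen asked for (Theorem~\ref{density}). The second assumes Vojta's conjecture with truncated counting function, for rational points. It gives a tail estimate that is optimal up to an $\epsilon$ (Theorem~\ref{tail}), and a square-root saving in the error term, uniformly in $f$ (Theorem~\ref{errorterm}). For smooth hypersurfaces the saving is larger (Theorem~\ref{smooth}).

Apart from a class of polynomials for which the ordinary $abc$ conjecture is enough, these hypotheses are stronger than Poonen's. However, two proofs of Vojta's conjecture for points of bounded degree were announced in December 2026, one by Alp\"oge and a collaborator and one by OpenAI; see \cite[\S1]{levin}. Theorem~A of \cite{openaivojta}, as stated in \cite[Theorem~2.2]{jeongohpark}, contains both of our hypotheses. If it is correct, then everything in this paper is unconditional. We have not checked the announced proofs, so each theorem below names the hypothesis that it needs.

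Several ideas are borrowed. The use of Belyi maps comes from Elkies \cite{elkies} and Granville \cite{granville}. Pasten \cite{pasten} applied Vojta's inequality to the roots of a varying polynomial in order to study powerful values. Jeong, Oh, and Park \cite{jeongohpark}, in counting elliptic curves by conductor, apply Vojta's conjecture to $N$-tuples of nearby points, and note that the exceptional set cannot contain the $N$th power of a large set. Our Lemma~\ref{vojtalemma} uses the same device. It obtains uniformity from fiber powers and Noetherian induction, in the manner of Caporaso, Harris, and Mazur \cite{chm}.

\section{Definitions and conjectures}
\label{definitions}

For positive integers $B_1,\dots,B_n$, put $\BOX = \prod_i \{1,\dots,B_i\}$ and $\Bmin = \min_i B_i$. For $\calS \subseteq \Z^n$, put
$$\mu_\BOX(\calS) := \frac{\#(\calS \cap \BOX)}{\#\BOX}, \qquad \mu(\calS) := \lim_{\Bmin \to \infty} \mu_\BOX(\calS),$$
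when the limit exists. No relation among the $B_i$ is imposed. This is the density $\mu$ of \cite[\S2]{poonen}.

Call $f \in \Z[x_1,\dots,x_n]$ {\em reduced} if it is nonzero and has no repeated factor in $\Q[x_1,\dots,x_n]$. Let $\|f\|$ be the largest absolute value of a coefficient of $f$. Define
\begin{align*}
\calS_f &:= \{\, a \in \Z^n : \text{$f(a)$ is squarefree} \,\}, \\
\calT_{f,M} &:= \{\, a \in \Z^n : \text{$p^2 \mid f(a)$ for some prime $p \ge M$} \,\}.
\end{align*}
The letter $p$ always denotes a prime, and $m$ a squarefree positive integer. We write $\omega$ for the number of distinct prime factors. Let $\rho_f(m)$ be the proportion of $a \in (\Z/m^2)^n$ with $f(a)=0$; it is multiplicative in $m$. We allow $n=0$. In that case $f$ is an integer, it is reduced if it is nonzero, and $\sigma(f)$ is $1$ or $0$ according as it is squarefree or not.

For a number field $K$, let $D_K$ be the discriminant and $H_K$ the multiplicative height relative to $K$. For $z \in K - \{0,1\}$, let $\rad_K(z)$ be the product of the norms of the primes of $K$ at which $z$ reduces to $0$, $1$, or $\infty$. Fix an integer $\delta \ge 1$.

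\begin{conjecture}[$abc$ in degree $\delta$]
\label{abc}
There is a constant $A$ such that for every $\epsilon>0$, every number field $K$ of degree at most $\delta$, and every $z \in K-\{0,1\}$,
$$H_K(z) \ll_{\delta,\epsilon} |D_K|^A \rad_K(z)^{1+\epsilon}.$$
\end{conjecture}

For $\delta=1$ this is the ordinary $abc$ conjecture. The usual formulation for general $\delta$ has $1+\epsilon$ in place of $A$, but any exponent independent of $\epsilon$ will do for us.

\begin{conjecture}[Vojta]
\label{vojta}
Let $X$ be a smooth projective variety over $\Q$, let $D$ be a reduced normal crossings divisor on $X$, and let $\calA$ be a big divisor class. Let $\calX$ be a projective model of $X$ over $\Z[1/S]$ for some integer $S \ge 1$, and let $\calD$ be the closure of $D$. For $P \in (X-D)(\Q)$, let $N^{(1)}(D,P)$ be the sum of $\log p$ over the primes $p \nmid S$ at which $P$ reduces into $\calD$. Then for every $\eta>0$ there is a proper closed subset $Z \supseteq D$ of $X$ such that
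$$h_{K_X+D}(P) \le N^{(1)}(D,P) + \eta\, h_\calA(P) + O(1) \qquad \text{for all $P \in (X-Z)(\Q)$.}$$
\end{conjecture}

Here $h$ denotes a logarithmic Weil height; we use the standard properties of heights in \cite[Chapter~2]{bombierigubler}. Both conjectures are special cases of \cite[Conjecture~2.3]{vojta}.

\section{Theorems}
\label{theorems}

\begin{theorem}[Density in arbitrary boxes]
\label{density}
Let $f \in \Z[x_1,\dots,x_n]$ be reduced. Suppose that for each $j$, each irreducible factor of $f$ is a polynomial of degree at most $\delta$ in some power of $x_j$, with coefficients not involving $x_j$. Assume Conjecture~\ref{abc} in degree $\delta$. Then $\mu(\calS_f) = \sigma(f)$.
\end{theorem}

Every nonconstant $f$ satisfies the condition with $\delta=\deg f$. One can take $\delta=1$ for multilinear polynomials, and for irreducible diagonal polynomials $c_0 + c_1x_1^{k_1} + \dots + c_nx_n^{k_n}$ of any degree. For these, the hypothesis is the same as in \cite{poonen}.

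\begin{theorem}[Tail estimate]
\label{tail}
Assume Conjecture~\ref{vojta}. Let $f \in \Z[x_1,\dots,x_n]$ be reduced, and let $\epsilon>0$. Then for every box and every $M \ge 1$,
$$\mu_\BOX(\calT_{f,M}) \ll_{f,\epsilon} \frac{1}{M^{1-\epsilon}} + \frac{1}{\Bmin}.$$
\end{theorem}

Neither exponent can be increased beyond $1$. If $f=x_1$ and $B_1$ is large in terms of $M \ge 2$, then the left side is $\gg 1/(M \log M)$. If $f=x_1-x_2$ and $B_1=B_2$, then it is at least $1/B_1$ for every $M$.

\begin{theorem}[Uniform error term]
\label{errorterm}
Assume Conjecture~\ref{vojta}. Let $f \in \Z[x_1,\dots,x_n]$ be reduced, with $\deg f \le d$ and $\|f\| \le H$, and let $\epsilon>0$. Then for every box,
$$\mu_\BOX(\calS_f) = \sigma(f) + O_{n,d,\epsilon}\bigl(H^\epsilon \Bmin^{-1/2+\epsilon}\bigr).$$
\end{theorem}

The longer sides of the box do not enter the error term at all. For $n=1$ the theorem counts the $a \le B$ with $f(a)$ squarefree up to an error $O(H^\epsilon B^{1/2+\epsilon})$, whatever the degree. This matches the classical exponent for $f=x$, where the known methods of lowering it require a zero-free strip for the zeta function.

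Applying Theorem~\ref{errorterm} to $f(x+b)$ gives a result for small boxes far from the origin.

\begin{cor}
\label{short}
Assume Conjecture~\ref{vojta}. Fix a reduced $f$ and a number $\kappa>0$. If $b \in \Z^n$ satisfies $\max_i |b_i| \le \Bmin^\kappa$, then the proportion of $a \in b+\BOX$ with $f(a)$ squarefree is $\sigma(f) + O_{f,\kappa,\epsilon}(\Bmin^{-1/2+\epsilon})$.
\end{cor}

For $f=x$, Entin \cite[Appendix]{carmon} obtained this from the $abc$ conjecture with error $o(1)$. The problem for other polynomials in one variable is raised in \cite[Question~3]{carmon}. Similarly, taking $f=N-x^k$ shows that $N$ is the sum of a positive $k$th power and a positive squarefree integer in $\sigma(f) N^{1/k} + O_{k,\epsilon}(N^{1/(2k)+\epsilon})$ ways, as asked in \cite[Question~2]{carmon}.

For a generic polynomial in several variables, the exponent $1/2$ in the saving can be replaced by $n/(n+1)$.

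\begin{theorem}[Smooth hypersurfaces]
\label{smooth}
Assume Conjecture~\ref{vojta}. Let $n \ge 2$, and let $f \in \Z[x_1,\dots,x_n]$ have degree $d \ge 2$. Suppose that the homogenization of $f$ and the degree $d$ part of $f$ define smooth hypersurfaces in $\PP^n_\Q$ and $\PP^{n-1}_\Q$, respectively. Then for real $B \ge 1$ and $\epsilon>0$,
$$\#\bigl(\calS_f \cap [1,B]^n\bigr) = \sigma(f) B^n + O_{f,\epsilon}\bigl(B^{n-1+\frac{1}{n+1}+\epsilon}\bigr).$$
\end{theorem}

If $\sigma(f)>0$, then no exponent below $n-1$ is possible here, since the left side is constant between consecutive integers.

Our methods leave the following open.

\begin{question}
Can one deduce $\mu(\calS_f)=\sigma(f)$ for every reduced $f$ from the $abc$ conjecture over $\Q$ alone? Does Theorem~\ref{smooth} hold with error term $O(B^{n-1+\epsilon})$?
\end{question}

\section{Values modulo squares}
\label{localsection}

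In this section, implied constants depend only on $n$ and on a bound $d \ge 1$ for the degree. Here and later we take $H \ge 2$. We use the Schwartz--Zippel bounds freely: a nonzero polynomial of degree at most $d$ vanishes on a proportion at most $d/\Bmin$ of a box, and a nonzero polynomial of degree at most $d$ over $\F_p$ vanishes on a proportion at most $d/p$ of $\F_p^n$.

For nonconstant $F \in \Z[x]$, let $R(F)$ be the resultant of $F$ and $F'$. Up to sign, it is the product of the leading coefficient and the discriminant. For constant $F$, put $R(F)=F$. Thus $F$ is reduced if and only if $R(F) \ne 0$. If $p \nmid R(F)$, then every root of $F$ modulo $p$ is simple, so $F$ has at most $\deg F$ roots modulo $p^2$.

\begin{lemma}
\label{classes}
Let $F \in \Z[x]$ have degree at most $d$. Then for all $m$ and $B$,
$$\#\{\, 1 \le a \le B : m^2 \mid F(a) \,\} = \rho_F(m) B + O(d^{\omega(m)}).$$
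\end{lemma}

\begin{proof}
It is enough to show that the solutions form a disjoint union of at most $d^{\omega(m)}$ residue classes, to possibly different moduli dividing $m^2$. By the Chinese Remainder Theorem we may take $m=p$. If $p^2$ divides $F$, there is one class, modulo $1$. If $p$ divides $F$ but $p^2$ does not, there are at most $d$ classes modulo $p$. Otherwise $F$ has at most $d$ roots modulo $p$. A simple root gives one class modulo $p^2$. On the class modulo $p$ of a multiple root, $F$ is constant modulo $p^2$, so that class is either wholly included or wholly excluded.
\end{proof}

\begin{lemma}
\label{local}
Let $f \in \Z[x_1,\dots,x_n]$ be reduced, with $n \ge 0$, $\deg f \le d$, and $\|f\| \le H$.
\begin{enumerate}
\item[(a)] If $p^2$ does not divide every coefficient of $f$, then $\rho_f(p) \le d/p$.
\item[(b)] There is a nonzero integer $\Delta(f)$ with $|\Delta(f)| \le H^{O(1)}$ such that $\rho_f(p) \ll p^{-2}$ for all $p \nmid \Delta(f)$.
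\item[(c)] For each $i$ and all but $O(1)$ integers $a$, the polynomial obtained from $f$ by setting $x_i=a$ is reduced.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the Schwartz--Zippel bound to $f$ or to $f/p$.

For each $x_j$ that occurs in $f$, let $R_j$ be the resultant of $f$ and $\partial f/\partial x_j$ with respect to $x_j$. It is nonzero, does not involve $x_j$, and lies in the ideal $(f,\partial f/\partial x_j)$. The polynomial $\Pi = f \prod_j R_j$ has degree $O(1)$ and satisfies $\|\Pi\| \le H^{O(1)}$. Suppose that we reduce modulo $p$, or set $x_i=a$, and that the image of $\Pi$ is nonzero. Then the image of $f$ is nonzero and has no repeated factor over the algebraic closure of the coefficient field. Indeed, a repeated factor involving $x_j$ would divide the nonzero image of $R_j$. This proves (c).

For (b), let $\Delta(f)$ be a nonzero coefficient of $\Pi$, and suppose $p \nmid \Delta(f)$. The hypersurface $f=0$ over $\F_p$ is geometrically reduced, so its singular locus has codimension at least $2$ in $\Aff^n$. Hence it has $O(p^{n-2})$ singular points over $\F_p$ \cite[Lemma~1]{langweil}, and each lifts to at most $p^n$ zeros modulo $p^2$. Each of its $O(p^{n-1})$ smooth points lifts to $p^{n-1}$ zeros. The total is $O(p^{2n-2})$.
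\end{proof}

By (b), for reduced $f$ we have the absolutely convergent expansion
\begin{equation}
\label{expansion}
\sigma(f) = \sum_m (-1)^{\omega(m)} \rho_f(m).
\end{equation}

\section{Common prime factors}
\label{gcdsection}

The next lemma is unconditional. It is a quantitative form of \cite[Lemma~5.1]{poonen}, which extends a result of Ekedahl \cite{ekedahl}. Quantitative forms appear in \cite{bhargava} for dilates of a fixed region, and in \cite{browningheathbrown} for general boxes with a factor logarithmic in the volume. We need a bound independent of the longest side.

\begin{lemma}
\label{gcdlemma}
Let $g_1,\dots,g_s \in \Z[x_1,\dots,x_n]$ have greatest common divisor $1$ in $\Q[x_1,\dots,x_n]$. Let $\calQ_M(g_1,\dots,g_s)$ be the set of $a \in \Z^n$ such that some prime $p \ge M$ divides all the $g_i(a)$. Then for every box and every $M \ge 1$,
$$\mu_\BOX\bigl(\calQ_M(g_1,\dots,g_s)\bigr) \ll_{g_1,\dots,g_s} \frac1M + \frac1{\Bmin}.$$
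\end{lemma}

\begin{proof}
We argue by induction on $n$. For $n=0$ the set is empty when $M$ is large. Let $n \ge 1$, and assume without loss of generality that $2 \le B_1 \le \dots \le B_n$. Write $a=(a',a_n)$.

The $g_i$ generate the unit ideal of $\Q(x_1,\dots,x_{n-1})[x_n]$, so the ideal that they generate in $\Z[x_1,\dots,x_n]$ contains a nonzero $u_{n-1} \in \Z[x_1,\dots,x_{n-1}]$. For $k=n-1,\dots,1$, let $u_{k-1} \in \Z[x_1,\dots,x_{k-1}]$ be the leading coefficient of $u_k$ with respect to $x_k$. Then $u_0$ is a nonzero integer, and we may assume $M>|u_0|$.

Discard the $a'$ at which some $u_k$ vanishes; their proportion is $O(1/B_1)$. Discard also the $a'$ for which all the polynomials $g_i(a',x_n)$ vanish identically modulo one prime $p \ge M$. The coefficients of the $g_i$ with respect to $x_n$ have greatest common divisor $1$, so by induction the proportion of these $a'$ is $O(1/M+1/B_1)$. For each remaining $a'$, the proportion of $a_n \le B_n$ with $a \in \calQ_M(g_1,\dots,g_s)$ is
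\begin{equation}
\label{gcdsum}
\ll \sum_{p \ge M,\ p \mid u_{n-1}(a')} \left( \frac1p + \frac1{B_n} \right).
\end{equation}

To each prime in this sum attach the least $k$ with $p \mid u_k(a')$; note that $k \ge 1$. Since $0<|u_k(a')| \le B_k^{O(1)}$, only $O(1)$ primes $p>B_k$ have index $k$, and they contribute $O(1/B_1)$. If $p \le B_k$, then the term in \eqref{gcdsum} is at most $2/p$. Moreover, such a $p$ has index $k$ for a proportion only $O(1/p)$ of the $a'$: once $a_1,\dots,a_{k-1}$ are fixed with $p \nmid u_{k-1}(a_1,\dots,a_{k-1})$, the condition $p \mid u_k(a')$ confines $a_k$ to $O(1)$ classes modulo $p$. Thus the average of \eqref{gcdsum} is $\ll 1/B_1 + \sum_{p \ge M} p^{-2}$.
\end{proof}

\section{Large square factors in one variable}
\label{onevariablesection}

This section contains the two uniform estimates. It is the only place where the conjectures are used directly.

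\begin{lemma}
\label{abclemma}
Assume Conjecture~\ref{abc} in degree $\delta$, and fix $k \ge 1$ and $\kappa>0$. Let $F(x)=G(x^k)$ be reduced, where $G \in \Z[x]$ satisfies $\deg G \le \delta$ and $\|G\| \le B^\kappa$. Then the number of positive integers $a \le B$ such that $p^2 \mid F(a)$ for some $p>B$ with $p \nmid R(F)$ is $o(B)$ as $B \to \infty$, uniformly in $G$.
\end{lemma}

\begin{proof}
For such $a$ and $p$ we have $p \nmid G'(a^k)$. By Hensel's Lemma, $G$ has a root in $\Z_p$ congruent to $a^k$ modulo $p^2$. Hence there are a root $\alpha \in \overline{\Q}$ of $G$ and a prime $\pp$ of $K=\Q(\alpha)$ such that
\begin{equation}
\label{close}
v_\pp(\alpha-a^k) \ge 2, \qquad \text{and $\pp$ has residue characteristic greater than $B$.}
\end{equation}
Fix $\alpha$, and let $\calE$ be the set of positive integers $a \le B$ satisfying \eqref{close} for some $\pp$. It suffices to prove that $\#\calE=o(B)$. If $\alpha=0$ then $\calE$ is empty, so assume $\alpha \ne 0$. If $\ell$ is the leading coefficient of $G$, then $\ell\alpha$ is an algebraic integer whose conjugates are $O(B^\kappa)$. So $H_K(\alpha)$ and $|D_K|$ are at most $B^{O(1)}$.

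Fix $N \ge 1$. By Belyi's theorem \cite{belyi}, there is a nonconstant $\phi \in \Q(y)$, unramified over the complement of $\{0,1,\infty\}$, that maps $1^k,2^k,\dots,N^k$ into $\{0,1,\infty\}$. Let $e=\deg \phi$. By the Riemann--Hurwitz formula, $\phi^{-1}\{0,1,\infty\}$ consists of $e+2$ points. Let $W$ be a binary form of degree $e+2$ over $\Z$ having these points as its zeros. For $y \in K$ with $W(y,1) \ne 0$, put
$$w_\pp := v_\pp(W(y,1)) - (e+2)\min\{0,v_\pp(y)\} \ge 0, \qquad Q(y) := \prod_{w_\pp \ge 2} {\mathrm N}\pp.$$
The product formula gives $\prod_\pp {\mathrm N}\pp^{w_\pp} \ll H_K(y)^{e+2}$. A prime at which $\phi(y)$ reduces to $0$, $1$, or $\infty$ either satisfies $w_\pp \ge 1$ or divides a nonzero integer depending only on $\phi$ and $W$. Therefore
$$\rad_K(\phi(y)) \ll H_K(y)^{e+2}/Q(y), \qquad \text{while} \qquad H_K(\phi(y)) \gg H_K(y)^e.$$
The constants depend on $N$, $k$, and $\delta$, but not on $K$. Conjecture~\ref{abc}, applied to $\phi(y)$ with $\epsilon=1/(e+2)$, now gives
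$$Q(y) \ll |D_K|^A H_K(y)^3.$$

Take $y=\alpha/r^k$, where $1 \le r \le B$. This is allowed for all but at most $e+2$ integers $r$. If $B$ is large in terms of $N$, we obtain $Q(y) \le B^c$, with an exponent $c$ that is {\em independent of $N$}. Suppose that $i \le N$ and $ri \in \calE$. The corresponding prime $\pp$ does not divide $r$, so $v_\pp(y-i^k) \ge 2$, and hence $w_\pp \ge 2$. These primes have norm greater than $B$, and when $B>N^k$, different values of $i$ give different primes. So at most $c$ integers $i \le N$ satisfy $ri \in \calE$. Summing over $r$ yields
$$\sum_{a \in \calE} \tau_N(a) \le cB + (e+2)N,$$
where $\tau_N(a)$ is the number of divisors of $a$ not exceeding $N$.

The function $\tau_N$ is periodic. Let $\theta(N,J)$ be the density of the integers $a$ with $\tau_N(a)<J$. We have shown that
$$\#\calE/B \le c/J + \theta(N,J) + o(1) \qquad \text{as $B \to \infty$,}$$
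uniformly in $G$. For fixed $J$ we have $\theta(N,J) \to 0$ as $N \to \infty$, because the conditions $p \mid a$ are independent and $\sum 1/p$ diverges. Choosing $J$ large and then $N$ large completes the proof.
\end{proof}

For reduced $F \in \Z[x]$ and an integer $a$ with $F(a) \ne 0$, define
$$s_F(a) := \prod_{p \nmid R(F),\ p^2 \mid F(a)} p.$$
Any condition on $s_F(a)$ is understood to include the condition $F(a) \ne 0$.

\begin{lemma}
\label{vojtalemma}
Assume Conjecture~\ref{vojta}. Given $d$ and $\epsilon>0$, there is a constant $C$ with the following property. If $F \in \Z[x]$ is reduced, with $\deg F \le d$ and $\|F\| \le H$, and if $L \ge 1$, then at most $C$ positive integers $a \le L$ satisfy $s_F(a) > CL(LH)^\epsilon$.
\end{lemma}

\begin{proof}
If $F$ is constant then $s_F=1$, so it suffices to treat polynomials of degree exactly $d \ge 1$. Identify a polynomial with its vector of coefficients in $\Aff^{d+1} \subset \PP^{d+1}$. Then $R$ is a polynomial function over $\Z$, and the reduced polynomials of degree $d$ are the points of the open set $U=\{R \ne 0\}$ of $\Aff^{d+1}_\Q$.

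We prove by Noetherian induction that for each closed subset $T \subseteq U$, some constant $C$ works for all $F \in T(\Q) \cap \Z^{d+1}$. We may assume that $T$ is irreducible and that $T(\Q)$ is Zariski dense in $T$, so that $T$ is geometrically irreducible. It is then enough to find a constant that works outside a proper closed subset of $T$.

\medskip
\noindent{\em Step 1.} We construct a variety and a divisor.

Let $\tau\colon \tilde T \to \PP^{d+1}$ be a projective resolution of singularities of the closure of $T$. Since $\tau^*\OO(1)$ is big, there is an integer $c \ge 1$ such that $K_{\tilde T} + c\,\tau^*\OO(1)$ is linearly equivalent to an effective divisor. (If $T$ is a point, this is trivial.) Having fixed $c$, choose an integer $N \ge (c+2)/\epsilon$. Put
$$Y = \tilde T \times \PP^N, \qquad Y^\circ = \tau^{-1}(U) \times \Aff^N.$$
On $Y^\circ$ we have the regular function $\Psi = F(x_1)\cdots F(x_N)$, where $F$ is the universal polynomial and the $x_i$ are the coordinates of $\Aff^N$. Where $F(x_i)$ vanishes, its derivative with respect to $x_i$ does not, and its derivatives with respect to the other $x_j$ are zero. So the divisor of $\Psi$ on $Y^\circ$ is reduced and has simple normal crossings.

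A log resolution can be chosen to be an isomorphism over the locus where a pair already has simple normal crossings (see \cite{szabo} or \cite[Theorem~10.45]{kollar}). Hence there are a smooth projective $X$ and a birational morphism $\pi\colon X \to Y$, an isomorphism over $Y^\circ$, such that the closure $D$ in $X$ of the divisor of $\Psi$ on $Y^\circ$ has normal crossings.

Let $\Lambda$ and $\Lambda'$ be the pullbacks to $X$ of the hyperplane classes of $\PP^{d+1}$ and $\PP^N$. Then $\Lambda+\Lambda'$ is big. Since $Y$ is smooth, $K_X - \pi^*K_Y$ is effective. Therefore
\begin{equation}
\label{effective}
K_X + c\Lambda + (N+1)\Lambda' \sim E
\end{equation}
for some effective divisor $E$.

Choose $S$ so divisible that $X$ has a smooth projective model $\calX$ over $\Z[1/S]$, and the map $X \to \PP^{d+1} \times \PP^N$ extends to $\calX$. Let $\calX^\circ$ be the inverse image of the open subscheme $\{R \ne 0\} \times \Aff^N$ of $\Aff^{d+1}_\Z \times \Aff^N_\Z$. Replacing $S$ by a multiple, we may assume that on $\calX^\circ$ the closure $\calD$ of $D$ is the divisor of $\Psi$. Let $Z$ be the exceptional set given by Conjecture~\ref{vojta} with $\calA=\Lambda+\Lambda'$ and $\eta=1$.

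\medskip
\noindent{\em Step 2.} We bound the square factors at a generic $N$-tuple.

The variety $X$ is birational to $T \times \Aff^N$. So there is a polynomial $\Phi$ on $\Aff^{d+1} \times \Aff^N$, not identically zero on $T \times \Aff^N$, such that every rational point of $T \times \Aff^N$ at which $\Phi \ne 0$ lifts to a rational point of $X-(Z \cup E)$. Let $(F,a_1,\dots,a_N)$ be such a point with integer coordinates, $\|F\| \le H$, and $1 \le a_i \le L$. Let $P$ be its lift. Then $h_\Lambda(P) \le \log H+O(1)$ and $h_{\Lambda'}(P) \le \log L+O(1)$. Also $h_E(P) \ge -O(1)$, since $P \notin E$. So Conjecture~\ref{vojta} and \eqref{effective} give
\begin{equation}
\label{upper}
h_D(P) - N^{(1)}(D,P) \le (c+1)\log H + (N+2)\log L + O(1).
\end{equation}

For $p \nmid S$, let $e_p \ge 0$ be the intersection multiplicity of $P$ with $\calD$ at $p$. The local heights for $D$ at the remaining places are bounded below, so the left side of \eqref{upper} is at least
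$$\sum_{p \nmid S,\ e_p \ge 1} (e_p-1)\log p - O(1).$$
If $p \nmid S R(F)$, then $P$ reduces into $\calX^\circ$, so $e_p = \sum_i v_p(F(a_i))$. If such a prime divides $s_F(a_i)$ for exactly $j \ge 1$ indices $i$, then $e_p-1 \ge 2j-1 \ge j$. The primes dividing $S$ contribute $O(1)$ to each $\log s_F(a_i)$. Thus
$$\sum_{i=1}^N \log s_F(a_i) \le (c+1)\log H + (N+2)\log L + O(1).$$
By the choice of $N$, some $i$ satisfies $s_F(a_i) \le C_0 L(LH)^\epsilon$, where $C_0$ depends only on $T$ and $\epsilon$.

\medskip
\noindent{\em Step 3.} We dispose of the exceptional set.

The $F \in T$ for which $\Phi(F,x_1,\dots,x_N)$ is the zero polynomial form a proper closed subset of $T$. Take an integral $F$ outside it with $\|F\| \le H$, and let $\calE$ be the set of positive integers $a \le L$ with $s_F(a) > C_0L(LH)^\epsilon$. By Step~2, the nonzero polynomial $\Phi(F,x_1,\dots,x_N)$ vanishes on all of $\calE^N$. Hence $\#\calE \le \deg \Phi$, and we may take $C=\max\{C_0,\deg \Phi\}$ for these $F$.
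\end{proof}

From now on, $\epsilon$ denotes an arbitrarily small positive number that may change from one occurrence to the next, and implied constants may depend on it. We often use the divisor bound $C^{\omega(r)} \ll_{C,\epsilon} |r|^\epsilon$ for nonzero integers $r$.

\begin{cor}
\label{vojtacor}
Assume Conjecture~\ref{vojta}. Let $F \in \Z[x]$ be reduced, with $\deg F \le d$ and $\|F\| \le H$. Then for all $B \ge 1$ and $M>0$,
$$\#\{\, 1 \le a \le B : s_F(a) \ge M \,\} \ll_{d,\epsilon} (BH)^\epsilon \frac{B}{M} + 1.$$
\end{cor}

\begin{proof}
For an integer $b$ with $0 \le b \le B$, the polynomial $F(x+b)$ has coefficients $O(HB^d)$ and has the same resultant $R$ as $F$. By Lemma~\ref{vojtalemma}, there is a constant $C'=C'(d,\epsilon)$ such that for $1 \le L \le B$, each interval $(b,b+L]$ contains $O(1)$ integers $a$ with $s_F(a) > C'L(BH)^\epsilon$. Put $L_0 = M/(2C'(BH)^\epsilon)$. If $L_0<1$, the assertion is trivial. Otherwise, cover $[1,B]$ by $O(B/L_0+1)$ such intervals of length $\lfloor \min\{B,L_0\} \rfloor$.
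\end{proof}

\section{Squarefree values in arbitrary boxes}
\label{boxsection}

\begin{proof}[Proof of Theorems \ref{density} and~\ref{tail}]
Implied constants may depend on $f$. We first bound $\mu_\BOX(\calT_{f,M})$. Under Conjecture~\ref{vojta} we prove the bound of Theorem~\ref{tail}, and under the hypotheses of Theorem~\ref{density} we prove
\begin{equation}
\label{weaktail}
\mu_\BOX(\calT_{f,M}) \ll 1/M + o(1) \qquad \text{as $\Bmin \to \infty$.}
\end{equation}

Write $f = c\,g_1 \cdots g_r$, where $c \in \Z$ and the $g_i$ are nonconstant, irreducible, and pairwise coprime. We may assume $M>|c|$. Then $\calT_{f,M}$ is contained in the union of the sets $\calT_{g_i,M}$ and the sets $\calQ_M(g_i,g_j)$ with $i \ne j$. By Lemma~\ref{gcdlemma}, we may therefore assume that $f$ is nonconstant and irreducible. Delete the variables that do not occur in $f$, and order the others so that $2 \le B_1 \le \dots \le B_n =: B$.

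Let $R_n \in \Z[x_1,\dots,x_{n-1}]$ be the resultant of $f$ and $\partial f/\partial x_n$ with respect to $x_n$. It is nonzero and coprime to $f$, so Lemma~\ref{gcdlemma} allows us to discard $\calQ_M(f,R_n)$. If $a=(a',a_n)$ lies in $\calT_{f,M} - \calQ_M(f,R_n)$, then $p^2 \mid f(a)$ for some $p \ge M$ with $p \nmid R_n(a')$. In particular $R_n(a') \ne 0$.

Fix $a'$ with $R_n(a') \ne 0$, and put $F(x)=f(a',x)$. Then $R(F)=R_n(a')$, so $F$ is reduced. Because $B$ is the longest side, $\|F\| \le B^\kappa$ for some $\kappa$ depending only on $f$. Let $t(M)$ be the number of positive integers $a_n \le B$ such that $p^2 \mid F(a_n)$ for some $p \ge M$ with $p \nmid R(F)$. It remains to bound $t(M)/B$ uniformly in $a'$. Each prime $p \nmid R(F)$ accounts for $O(B/p^2+1)$ values of $a_n$, so for any $P \ge 2$,
\begin{equation}
\label{split}
t(M) \ll \frac BM + \frac{P}{\log P} + t(P).
\end{equation}

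Under the hypotheses of Theorem~\ref{density}, take $P=B+1$. Lemma~\ref{abclemma} gives $t(P)=o(B)$, and \eqref{weaktail} follows.

Under Conjecture~\ref{vojta}, Corollary~\ref{vojtacor} gives $t(M) \ll B^{1+\epsilon}/M+1$, since $F$ has $O(1)$ zeros. If $M \ge B^{1/2}$, this is $\ll BM^{-1+2\epsilon}+1$. If $M<B^{1/2}$, use \eqref{split} with $P=2B^{1/2}$ to get
$$t(M) \ll B/M + B^{1/2+\epsilon} \ll BM^{-1+2\epsilon}.$$
This proves Theorem~\ref{tail}.

Finally, let $f$ be as in Theorem~\ref{density}. The set of $a$ with $p^2 \nmid f(a)$ for all $p<M$ is periodic, and has density $\prod_{p<M}(1-\rho_f(p))$. It contains $\calS_f$, and the difference lies in $\calT_{f,M}$. Now use \eqref{weaktail}, letting first $\Bmin$ and then $M$ tend to infinity.
\end{proof}

\section{The error term}
\label{errorsection}

To keep the long sides of the box out of the error term, we replace the integer variables by $p$-adic ones, one variable at a time. In this section, implied constants depend only on $n$, $d$, and $\epsilon$. For $a \in \Z$, write $f_a = f(a,x_2,\dots,x_n)$.

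\begin{lemma}
\label{average}
Assume Conjecture~\ref{vojta}. Let $f \in \Z[x_1,\dots,x_n]$ be reduced, with $n \ge 1$, $\deg f \le d$, and $\|f\| \le H$. Then for every positive integer $B$,
$$\sum_{a=1}^B \sigma(f_a) = \sigma(f) B + O\bigl((BH)^\epsilon B^{1/2}\bigr).$$
\end{lemma}

\begin{proof}
By $n-1$ applications of Lemma~\ref{local}(c), there are integers $b_2,\dots,b_n=O(1)$ such that $F(x) := f(x,b_2,\dots,b_n)$ is reduced. Put $R = R(F)\Delta(f)$ and $M=B^{1/2}$. Then $0<|R| \le H^{O(1)}$. Let $I$ be the set of $a \in \{1,\dots,B\}$ such that $f_a$ is reduced and $F(a) \ne 0$. It omits only $O(1)$ values.

Write each $m$ as $m_0m_1$ with $m_0 \mid R$ and $\gcd(m_1,R)=1$. For any polynomial $g$, define
$$\sigma^*(g) := \sum_{m:\ m_1 \le M} (-1)^{\omega(m)} \rho_g(m), \qquad \Theta(g) := \sum_{m>M,\ \gcd(m,R)=1} \rho_g(m).$$
The first sum has $O(H^\epsilon M)$ terms, each of absolute value at most $1$. If $g$ is reduced, then \eqref{expansion} and multiplicativity give
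\begin{equation}
\label{truncate}
\sigma(g) = \sigma^*(g) + O\bigl(H^\epsilon \Theta(g)\bigr).
\end{equation}

Apply Lemma~\ref{classes} to $f(x,y)$ and average over $y \in \{1,\dots,m^2\}^{n-1}$. This gives $\sum_{a=1}^B \rho_{f_a}(m) = \rho_f(m)B + O(d^{\omega(m)})$, and hence
$$\sum_{a \in I} \sigma^*(f_a) = \sigma^*(f) B + O\bigl((BH)^\epsilon M\bigr).$$
By Lemma~\ref{local}(b), $\Theta(f) \ll \sum_{m>M} m^{-2+\epsilon} \ll M^{-1+\epsilon}$. In view of \eqref{truncate}, it remains to prove that
\begin{equation}
\label{thetasum}
\sum_{a \in I} \Theta(f_a) \ll (BH)^\epsilon B/M.
\end{equation}

Fix $a \in I$. Factor each $m$ coprime to $R$ as $uvw$, as follows. The primes of $u$ are those whose squares divide every coefficient of $f_a$. The primes of $v$ are the other primes of $m$ that divide $\Delta(f_a)$. Since $F(a)$ is a value of $f_a$ and $\gcd(u,R(F))=1$, we have $u \mid s_F(a)$. Both $s_F(a)$ and $|\Delta(f_a)|$ are at most $(BH)^{O(1)}$, so there are $O((BH)^\epsilon)$ possible pairs $(u,v)$. By parts (a) and (b) of Lemma~\ref{local}, $\rho_{f_a}(m) \ll v^{-1+\epsilon}w^{-2+\epsilon}$. The contribution of one pair $(u,v)$ to $\Theta(f_a)$ is therefore
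$$\ll v^{-1+\epsilon} \sum_{w>M/(uv)} w^{-2+\epsilon} \ll \frac{(BH)^\epsilon}{v} \min\left\{1,\frac{uv}{M}\right\} \le (BH)^\epsilon \min\left\{1,\frac uM\right\}.$$
Thus $\Theta(f_a) \ll (BH)^\epsilon \min\{1,s_F(a)/M\}$. Finally, Corollary~\ref{vojtacor} gives
\begin{align*}
\sum_{a \in I} \min\left\{1,\frac{s_F(a)}{M}\right\}
&= \frac1M \int_0^M \#\{\, a \in I : s_F(a) \ge t \,\}\,dt \\
&\ll \frac BM + \frac1M \int_1^M \left( (BH)^\epsilon \frac Bt + 1 \right) dt
\ll (BH)^\epsilon \frac BM.
\end{align*}
This proves \eqref{thetasum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{errorterm}]
If $n=1$, then $\sigma(f_a)$ is $1$ or $0$ according as $f(a)$ is squarefree or not, so the theorem is Lemma~\ref{average}. For $n \ge 2$ we use induction on $n$. Order the variables so that $B_1=\Bmin$. For all but $O(1)$ positive integers $a \le B_1$, the polynomial $f_a$ is reduced, and $\|f_a\| \ll HB_1^d$. For these $a$, the inductive hypothesis shows that the proportion of the slice $\BOX \cap \{x_1=a\}$ lying in $\calS_f$ is
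$$\sigma(f_a) + O\bigl((HB_1^d)^\epsilon B_1^{-1/2+\epsilon}\bigr).$$
Average over $a$ and apply Lemma~\ref{average} with $B=B_1$.
\end{proof}

\section{Smooth hypersurfaces}
\label{smoothsection}

Here we prove Theorem~\ref{smooth}. Let $f$ be as in that theorem; in particular, $f$ is reduced. Implied constants may depend on $f$. Rounding $B$ down changes the main term by $O(B^{n-1})$, so we take $B$ to be a large integer. Let $N(m)$ be the number of $a \in \{1,\dots,B\}^n$ with $m^2 \mid f(a)$. The first lemma is unconditional.

\begin{lemma}
\label{equidistribution}
For $m \le B$,
$$N(m) = \rho_f(m)B^n + O\bigl(m^\epsilon (B^{n-1}/m + m^{n-1})\bigr).$$
\end{lemma}

\begin{proof}
For $h \in (\Z/m)^n$, let $\nu(h)$ be the number of pairs $(b,t) \in (\Z/m)^n \times \Z/m$ with $f(b)=0$ and $t\nabla f(b)=h$. We claim that
\begin{equation}
\label{gauss}
\nu(h) \ll m^\epsilon \gcd(h_1,\dots,h_n,m)^{n-1}.
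\end{equation}
Let $\tilde f(x_0,\dots,x_n)$ be the homogenization of $f$. At a common zero of $\tilde f,\partial_1\tilde f,\dots,\partial_n\tilde f$, Euler's identity gives $x_0\partial_0\tilde f=0$, which contradicts one of the two smoothness hypotheses. So these forms have no common zero in $\PP^n(\overline{\Q})$, and the same holds over $\overline{\F}_p$ for all but finitely many $p$. For such $p$, the map $(\partial_1\tilde f:\dots:\partial_n\tilde f)$ is a morphism from $\{\tilde f=0\}$ to $\PP^{n-1}$. It pulls $\OO(1)$ back to the ample bundle $\OO(d-1)$, so it is finite. By B\'ezout's theorem, its fibers have at most $d(d-1)^{n-1}$ points. Thus for $m=p$ we have $\nu(h)=O(1)$ if $h \ne 0$. If $h=0$, then $t=0$, so $\nu(0) \le dp^{n-1}$. The Chinese Remainder Theorem now gives \eqref{gauss}, the excluded primes affecting only the constant.

Put $L=B/m$. Write $a=b+mc$ with $b \in \{1,\dots,m\}^n$. Then $c$ ranges over a box $C_b$ whose sides are $L+O(1)$ and at most $2L$. We have $f(a) \equiv f(b)+m\nabla f(b)\cdot c \pmod{m^2}$. Writing $e_m(z)=e^{2\pi i z/m}$, we obtain
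$$N(m) = \frac1m \sum_{b:\ m \mid f(b)}\ \sum_{t \bmod m} e_m\left(\frac{t f(b)}{m}\right) \sum_{c \in C_b} e_m\bigl(t\nabla f(b) \cdot c\bigr).$$
Group the pairs $(b,t)$ according to $h = t\nabla f(b) \bmod m$.

The pairs with $h=0$ contribute $\lambda L^n + O(\nu(0)L^{n-1}/m)$, where $\lambda$ does not depend on $B$. If $B$ were $m^2$, then each $C_b$ would be a complete set of residues modulo $m$, and the formula would read $\rho_f(m)m^{2n} = \lambda m^n$. Hence $\lambda L^n = \rho_f(m)B^n$. By \eqref{gauss}, the error is $O(m^\epsilon B^{n-1}/m)$.

Now consider the nonzero $h$ with $\gcd(h_1,\dots,h_n,m)=g$, and put $q=m/g$. Write $h=gh'$ with $h' \ne 0$ and $|h'_i| \le q/2$. The sum over $c$ is at most $\prod_i \min\{2L,q/|h'_i|\}$ in absolute value, and the sum of this bound over all such $h'$ is $O(q^{1+\epsilon}(L+q)^{n-1})$. By \eqref{gauss} and the assumption $n \ge 2$, these $h$ contribute
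$$\ll m^\epsilon g^{n-2}(L^{n-1}+q^{n-1}) \le m^\epsilon (B^{n-1}/m + m^{n-1}).$$
Summing over the divisors $g$ of $m$ completes the proof.
\end{proof}

\begin{lemma}
\label{compositetail}
Assume Conjecture~\ref{vojta}, and let $1 \le M \le B$. The number of $a \in \{1,\dots,B\}^n$ such that $f(a) \ne 0$ and $m^2 \mid f(a)$ for some $m>M$ is $O(B^{n+\epsilon}/M)$.
\end{lemma}

\begin{proof}
After a unimodular change of variables, we may assume that $x_n^d$ has a nonzero coefficient $\ell$ in $f$, and that we are counting points with $|a_i| \ll B$. Fix $a'=(a_1,\dots,a_{n-1})$, and put $F(x)=f(a',x)$. The $a'$ with $R(F)=0$ account for $O(B^{n-1})$ points in all. So it suffices to show that each other $a'$ gives $O(B^{1+\epsilon}/M)$ values of $a_n$.

Write $m=m_0m_1$ with $m_0 \mid R(F)$ and $\gcd(m_1,R(F))=1$. There are $O(B^\epsilon)$ possibilities for $m_0$. For each of them, $a_n$ lies in one of at most $|\ell|\,d^{\omega(m_0)} \ll B^\epsilon$ classes modulo $m_0$. Fix $m_0$ and the class. If $m_0>B$, there are $O(1)$ values of $a_n$. Otherwise write $a_n=r+m_0x$, where $r$ is fixed, $|r| \ll B$, and $1 \le x \ll B/m_0$. Put $F_1(x)=F(r+m_0x)$. Then $\|F_1\| \le B^{O(1)}$, and $R(F_1)=m_0^{d^2}R(F)$ has the same prime factors as $R(F)$. Hence $s_{F_1}(x) \ge m_1 > M/m_0$. By Corollary~\ref{vojtacor}, this holds for $O(B^{1+\epsilon}/M)$ values of $x$.
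\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Put $M=B^{n/(n+1)}$, so that
$$M^n = B^n/M = B^{n-1+\frac{1}{n+1}}.$$
Let $N_0$ be the number of zeros of $f$ in $\{1,\dots,B\}^n$. Choose a prime $p$ with $M/2<p \le M$. Lemmas \ref{equidistribution} and~\ref{local}(b) give $N_0 \le N(p) \ll B^{n+\epsilon}/M^2$.

A nonzero value $f(a)$ has $O(B^\epsilon)$ divisors, and $\sum_{m^2 \mid f(a)} (-1)^{\omega(m)}$ is $1$ or $0$ according as $f(a)$ is squarefree or not. So Lemma~\ref{compositetail} implies
$$\#\bigl(\calS_f \cap [1,B]^n\bigr) = \sum_{m \le M} (-1)^{\omega(m)} \bigl(N(m)-N_0\bigr) + O(B^{n+\epsilon}/M).$$
The terms $N_0$ are absorbed by the error. By Lemma~\ref{equidistribution}, replacing each $N(m)$ by $\rho_f(m)B^n$ costs $O(B^{n-1+\epsilon}+M^{n+\epsilon})$. By Lemma~\ref{local}(b), extending the sum to all $m$ costs $O(B^{n+\epsilon}/M)$, and by \eqref{expansion} the completed sum is $\sigma(f)B^n$.
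\end{proof}

\end{document}
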